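\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Rs}{R_{\mathrm{Sh}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of the Simulation Theorems\\ for R\'enyi Divergences of All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In random variable simulation, a deterministic function of $k$ independent samples of $P$ has to imitate $n$ independent samples of $Q$. Yu and Tan studied this problem under the R\'enyi divergence of every order $\alpha\in[0,\infty]$, taken in either direction or maximized over both. They characterized the asymptotics of the normalized divergences and the conversion rates. We give a short, self-contained proof of these results. All converses follow from H\"older's inequality and the fact that a function cannot increase a R\'enyi entropy. For $\alpha>1$, all direct parts, normalized or not, follow from one code and a pointwise bound on its likelihood ratio. The remaining orders need only one step of that code and monotonicity in $\alpha$. The proof also determines the unnormalized conversion rates for $\alpha\in(1,\infty)$, which were left open. One formula, stated without proof by Yu and Tan for the max-R\'enyi divergence with $\alpha\in(0,1)$, is false in general. We give a counterexample and prove the correct formula.
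\end{abstract}

\section{Introduction}

Suppose that $k$ independent samples of a distribution $P$ are our only source of randomness. How closely can a function of them imitate $n$ independent samples of another distribution $Q$? Under the total variation distance, the error can be made to vanish for ratios $n/k$ up to $H(P)/H(Q)$ \cite{Han}. Kumagai and Hayashi \cite{KH} found the same threshold, together with its second-order term, for the Bhattacharyya coefficient. Yu and Tan \cite{YT} treated R\'enyi divergences of all orders. Their main results give the growth rate of the smallest achievable divergence \cite[Theorems 1--3]{YT} and the largest ratio at which it can vanish \cite[Theorems 4--6]{YT}. The answers involve R\'enyi entropies of all real orders. Jensen \cite{Jensen} obtained a related rate formula, with nonnegative orders, for majorization of product distributions.

Two special cases have a literature of their own.
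\begin{enumerate}
\item Resolvability: Here $P$ is uniform. The problem goes back to Han and Verd\'u \cite{HV}. Its R\'enyi version, with a channel after the code, was solved for all orders by Yu \cite{Yu24}.
\item Intrinsic randomness: Here $Q$ is uniform. The problem was studied by Vembu and Verd\'u \cite{VV}, and under R\'enyi divergences by Hayashi and Tan \cite{HT}.
\end{enumerate}
For general $P$ and $Q$ we know of no proof other than that of \cite{YT}. It analyzes a separate code and a separate type-counting converse for each of three divergences. For the unnormalized divergences it then introduces further codes, which are analyzed by comparing information spectrum exponents and their inverses.

\subsection{Main Contributions}

\begin{enumerate}
\item We prove Theorems 1--6 of \cite{YT}, with the correction in item 3, by one short argument. The converse is a single inequality that holds at every blocklength and uses no types. The direct part writes the likelihood ratio of the simulated and target distributions as a sum of pieces and applies the triangle inequality. The normalized and unnormalized results are the cases $E>0$ and $E=0$ of one bound, $D\le nE+o(1)$. No information spectrum is needed, and no result of \cite{YT} is used.
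\item We show that the normalized and unnormalized conversion rates agree for all orders. For $\alpha\in(1,\infty)$ this is the open problem in \cite[Section V-A]{YT}.
\item We show that the formula in \cite[Theorem 3]{YT} for $\alpha\in(0,1)$ fails in general when $\alpha\ne\frac12$, and we prove the correct one. The conversion rates are not affected.
\end{enumerate}

Several ingredients are borrowed. Mapping type classes to type classes, with one choice of types for each direction of the divergence, is the idea of \cite{YT}, and our two mappings are variants of theirs. For $\alpha=\frac12$, our Lemma~\ref{lem:holder} is an inequality of van Dam and Hayden \cite{vDH}, whose use in converse proofs was developed in \cite{LWD}; see also \cite{RT}. Splitting a likelihood ratio into typical and atypical parts is familiar from soft covering \cite{Cuff}.

\subsection{Paper Outline}

The rest of this section fixes the notation, the problem and the mappings. Section~\ref{sec:main} states the theorems, Section~\ref{sec:special} specializes them, and Section~\ref{sec:concl} concludes. The theorems are proved in Appendices~\ref{app:prelim}--\ref{app:small}. The counterexample is in Appendix~\ref{app:counter}.

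\subsection{Notations and Information Distance Measures}

Logarithms are natural, and $[a]^+:=\max\{a,0\}$. We write $\eps_n$ for any nonnegative quantity that is $O(e^{-\theta n})$ for some $\theta>0$. It may change from line to line. For distributions $\nu,\pi$ on a finite set,
\[
H_\beta(\nu):=\frac1{1-\beta}\log\sum_{z:\nu(z)>0}\nu(z)^\beta,\qquad
D_\alpha(\nu\|\pi):=\frac1{\alpha-1}\log\sum_{z:\nu(z)>0}\nu(z)^\alpha\pi(z)^{1-\alpha}.
\]
The orders $\beta\in\{1,\pm\infty\}$ and $\alpha\in\{0,1,\infty\}$ are defined by limits, and $H:=H_1$, $D:=D_1$. The entropy $H_\beta$ is additive over products, and it is continuous and nonincreasing in $\beta\in[-\infty,\infty]$. The divergence is nondecreasing in $\alpha$. For $\alpha\ge1$ it is infinite if $\pi$ vanishes somewhere on the support of $\nu$. It also satisfies \cite{vEH}
\begin{equation}\label{eq:skew}
D_\alpha(\pi\|\nu)=\frac{\alpha}{1-\alpha}D_{1-\alpha}(\nu\|\pi),\qquad 0<\alpha<1.
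\end{equation}
Throughout,
\[
c:=\frac{\alpha-1}{\alpha},
\]
with $c=-\infty$ for $\alpha=0$ and $c=1$ for $\alpha=\infty$.

\subsection{Problem Formulation and Result Summary}

Let $P$ and $Q$ have full support on finite alphabets $\cX$ and $\cY$, each with at least two letters. Fix a rate $R>0$ and let $n=\lceil kR\rceil$, with $k\to\infty$. Put $p:=P^k$ and $q:=Q^n$. A \emph{code} is a map $f:\cX^k\to\cY^n$, and $\mu$ denotes the image of $p$ under $f$. We call $D_\alpha(\mu\|q)$ the \emph{forward} divergence, $D_\alpha(q\|\mu)$ the \emph{reverse} divergence, and the larger of the two the \emph{max} divergence.

The results are expressed through three exponents and three rates:
\begin{align*}
E_1(\alpha)&:=\sup_{0<t<1}t\Big\{H_{\frac1{1-t}}(Q)-\tfrac1RH_{\frac1{1-ct}}(P)\Big\},&
R_1(\alpha)&:=\inf_{0<t<1}\frac{H_{\frac1{1-ct}}(P)}{H_{\frac1{1-t}}(Q)},&&\alpha\in[0,\infty];\\
E_2(\alpha)&:=\sup_{t>0}t\Big\{H_{\frac1{1+ct}}(Q)-\tfrac1RH_{\frac1{1+t}}(P)\Big\},&
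R_2(\alpha)&:=\inf_{t>0}\frac{H_{\frac1{1+t}}(P)}{H_{\frac1{1+ct}}(Q)},&&\alpha\in[1,\infty];\\
E_3(\alpha)&:=\sup_{t>1/c}t\Big\{H_{\frac1{1-t}}(Q)-\tfrac1RH_{\frac1{1-ct}}(P)\Big\},&
R_3(\alpha)&:=\inf_{t>1/c}\frac{H_{\frac1{1-ct}}(P)}{H_{\frac1{1-t}}(Q)},&&\alpha\in(1,\infty].
\end{align*}
We also put $\Rs:=H(P)/H(Q)$ and $R_0:=H_0(P)/H_0(Q)$. Table~\ref{tab} summarizes the results.

\begin{table}[ht]
\caption{Summary of results. Omitted arguments of $E_i$ and $R_i$ equal $\alpha$.}
\label{tab}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Order & Forward & Reverse & Max\\
\hline\hline
\multicolumn{4}{|c|}{Asymptotics of R\'enyi divergences}\\
\hline
$\alpha=0$ & $E_1$ & $0$ & $E_1$\\
$\alpha\in(0,1)$ & $E_1$ & $\frac{\alpha}{1-\alpha}E_1(1-\alpha)$ & $\max\{E_1(\alpha),\frac{\alpha}{1-\alpha}E_1(1-\alpha)\}$\\
$\alpha=1$ & $E_1$ & $E_2$ & $\max\{E_1,E_2\}$\\
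$\alpha\in(1,\infty]$ & $E_1$ & $E_2$ & $\max\{E_1,E_2,E_3\}$\\
\hline\hline
\multicolumn{4}{|c|}{R\'enyi conversion rates}\\
\hline
$\alpha=0$ & $H_0(P)/H(Q)$ & $\infty$ & $H_0(P)/H(Q)$\\
$\alpha\in(0,1)$ & $\Rs$ & $\Rs$ & $\Rs$\\
$\alpha=1$ & $\Rs$ & $\min\{\Rs,R_0\}$ & $\min\{\Rs,R_0\}$\\
$\alpha\in(1,\infty]$ & $R_1$ & $R_2$ & $\min\{R_1,R_2,R_3\}$\\
\hline
\end{tabular}
\end{table}

\subsection{Mappings}

Our codes are assembled from two mappings.
\begin{itemize}
\item \emph{Spreading.} Let $\cG\subseteq\cX^k$ consist of sequences of probability at most $\tau$, and let $\cB\subseteq\cY^n$ be nonempty. Partition $[0,p(\cG))$ once into half-open intervals of lengths $p(x)$, $x\in\cG$, and once into half-open intervals of lengths $p(\cG)q(y)/q(\cB)$, $y\in\cB$. Send $x$ to the $y$ whose interval contains the left endpoint of the interval of $x$. This moves each boundary of the second partition to the right by less than $\tau$. Hence the mass $m(y)$ received by $y\in\cB$ satisfies
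\begin{equation}\label{eq:spread}
\left|\frac{m(y)}{q(y)}-\frac{p(\cG)}{q(\cB)}\right|\le\frac{\tau}{q(y)}.
\end{equation}
\item \emph{Filling.} Given a quota of $M$ sequences, each of probability $\tau$, send $\min\{M,\lceil q(y)/\tau\rceil\}$ of them to $y$. Then
\begin{equation}\label{eq:fill}
\min\left\{1,\frac{M\tau}{q(y)}\right\}\le\frac{m(y)}{q(y)}\le1+\frac{\tau}{q(y)}.
\end{equation}
\end{itemize}

\section{R\'enyi Distribution Approximation}\label{sec:main}

\subsection{Asymptotics of R\'enyi Divergences}

\begin{thm}[Asymptotics of the Three Divergences]\label{thm:exp}
Let $\alpha\in[0,\infty]$, and let $\mathsf D$ be the forward, reverse or max divergence of order $\alpha$. Then $\lim_{k\to\infty}\frac1n\min_f\mathsf D$ equals the corresponding entry in the upper half of Table~\ref{tab}, with one proviso. For the reverse and max divergences with $\alpha\ge1$, the entry applies when $R<R_0$, and the limit is $\infty$ when $R>R_0$.
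\end{thm}

\begin{rem}\label{rem:correction}
These are the statements of \cite[Theorems 1--3]{YT}, except for the max divergence with $\alpha\in(0,1)$. The proof in \cite{YT} omits that case. After a change of variable, the value stated there is
\begin{equation}\label{eq:printed}
\max_{\gamma\text{ between }\alpha\text{ and }1-\alpha}\ \frac{1-\gamma}{1-\alpha}E_1(\gamma).
\end{equation}
By Theorem~\ref{thm:exp}, only the two endpoints $\gamma=\alpha$ and $\gamma=1-\alpha$ should appear, because one code is optimal for both directions at once. Appendix~\ref{app:counter} shows that \eqref{eq:printed} can be strictly too large for every $\alpha\ne\frac12$.
\end{rem}

\subsection{R\'enyi Conversion Rates}

\begin{thm}[R\'enyi Conversion Rates]\label{thm:rate}
Let $\alpha$ and $\mathsf D$ be as above, and let $R^*$ be the corresponding entry in the lower half of Table~\ref{tab}. If $R<R^*$, there are codes with $\mathsf D\le\eps_n$. If $R>R^*$, there is $\theta>0$ such that every code has $\mathsf D\ge\theta n$. In particular,
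\[
\sup\Big\{R:\tfrac1n\min_f\mathsf D\to0\Big\}=\sup\Big\{R:\min_f\mathsf D\to0\Big\}=R^*.
\]
\end{thm}

\begin{rem}
Theorems 4--6 of \cite{YT} give the normalized rates for all $\alpha$ and the unnormalized rates for $\alpha\in[0,1]\cup\{\infty\}$. For $\alpha\in(1,\infty)$ they give a lower bound on the unnormalized forward rate. That bound is $R_1$ with $ct$ replaced by the larger number $\frac{(\alpha-1)t}{\alpha-1+t}$, so Theorem~\ref{thm:rate} implies it.
\end{rem}

\begin{rem}
The sum of the forward and reverse divergences lies between the max divergence and twice the max divergence. It therefore has the same conversion rates.
\end{rem}

The code for $\alpha>1$ has three steps. First, each atypical output sequence is filled from a small reserve of input sequences. Second, the remaining typical inputs are spread over the typical outputs. Third, what remains of each atypical input type class is spread over one output type class. The second step makes the likelihood ratio $\mu/q$ close to $1$ on the typical outputs. The shortfall of the first step is governed by $E_2$, its overshoot by $E_3$, and the contribution of the third step by $E_1$. Below the conversion rate all three errors are exponentially small, so the unnormalized result needs no further argument.

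\section{Special Cases: R\'enyi Source Resolvability and Intrinsic Randomness}\label{sec:special}

Our proof does not exclude uniform distributions. When $P$ or $Q$ is uniform, each infimum $R_i$ is a limit at an endpoint, by monotonicity of $H_\beta$. Theorem~\ref{thm:rate} then gives the following rates, which for unnormalized divergences of finite order need separate proofs in \cite[Sections III and IV]{YT}.

\begin{cor}
Let $\alpha\in(1,\infty]$, and list the divergences, normalized or not, in the order forward, reverse, max.
\begin{enumerate}
\item If $P=\mathsf{Bern}(\frac12)$, the values of $(\log2)/R^*$ are $H(Q)$, $H_0(Q)$ and $H_{1-\alpha}(Q)$.
\item If $Q=\mathsf{Bern}(\frac12)$, the values of $R^*\log2$ are $H_\alpha(P)$, $H(P)$ and $H_\alpha(P)$.
\end{enumerate}
\end{cor}

\section{Concluding Remarks}\label{sec:concl}

The one-shot bound given by H\"older's inequality is asymptotically tight for every order and for all three divergences. The code that attains it also makes the unnormalized divergence vanish exponentially fast below the conversion rate. We have not tried to optimize the exponent of this decay.

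\appendices

\section{Preliminaries for the Proofs}\label{app:prelim}

\subsection{Notation and Standard Facts}

For $t\ne1$, put
\[
A(t):=\tfrac1RH_{\frac1{1-t}}(P),\qquad B(t):=H_{\frac1{1-t}}(Q).
\]
Both functions are continuous and nonincreasing on each side of $t=1$, and both lie between positive constants. Their limits at $\pm\infty$ are $H_0(P)/R$ and $H_0(Q)$. Define
\[
\Delta_1(t):=B(t)-A(ct)\ \text{ on }(0,1),\quad
\Delta_2(t):=B(-ct)-A(-t)\ \text{ on }(0,\infty),\quad
\Delta_3(t):=B(t)-A(ct)\ \text{ on }(1/c,\infty).
\]
Then $E_i=\sup_t t\Delta_i(t)$, and $E_1,E_2\ge0$. Also, $R<R_i$ is equivalent to $\sup_t\Delta_i(t)<0$, and $R>R_i$ implies $E_i>0$.

The letters $T$ and $S$ always denote distributions on $\cX$ and on $\cY$, respectively. Put
\[
h(T):=\tfrac1RH(T),\quad d(T):=\tfrac1RD(T\|P),\qquad h(S):=H(S),\quad d(S):=D(S\|Q).
\]
These functions are continuous, $h$ is concave, and $d+h$ is affine. We use the following two standard tools.

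\emph{Types} \cite[Chapter 2]{CK}. We identify a $k$-type $T$ or an $n$-type $S$ with its type class. There are polynomially many types, and every distribution is within $O(1/n)$ of one. Uniformly over types,
\begin{equation}\label{eq:types}
|T|=e^{nh(T)+o(n)},\quad p(T)=e^{-nd(T)+o(n)},\quad |S|=e^{nh(S)+o(n)},\quad q(S)=e^{-nd(S)+o(n)}.
\end{equation}
Each sequence in $T$ has probability $p(T)/|T|$, and each sequence in $S$ has probability $q(S)/|S|$.

\emph{Minimax theorem} \cite{Sion}. If $F(a,b)$ is continuous on a product of compact convex subsets of Euclidean spaces, convex in $a$ and concave in $b$, then $\min_a\max_bF=\max_b\min_aF$. Taking $a$ to be a vector of weights gives a theorem of the alternative \cite{FGH}: finitely many continuous concave functions on a compact convex set are positive at a common point, provided that each of their convex combinations is positive somewhere.

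\subsection{Lemmas}

\begin{lem}[Variational Formula]\label{lem:var}
For $t<1$, the function $d+th$ is convex, with
\[
\min_T\{d(T)+th(T)\}=tA(t),\qquad\min_S\{d(S)+th(S)\}=tB(t).
\]
For $t>1$ it is concave, and the same formulas hold with maxima. At $t=1$ both statements hold, with the corresponding one-sided limits of $A$ and $B$.
\end{lem}

\begin{IEEEproof}
Let $Q_t$ be the distribution proportional to $Q^{1/(1-t)}$. Expanding the definitions gives
\[
d(S)+th(S)=tB(t)+(1-t)D(S\|Q_t).
\]
The last divergence is convex in $S$, nonnegative, and zero at $S=Q_t$. The same argument applies to $P$. The case $t=1$ follows by continuity.
\end{IEEEproof}

Define
\begin{equation}\label{eq:Lambda}
\Lambda(T):=\min_S\big\{d(S)+[h(S)-h(T)]^+\big\}=\max_{t\in[0,1]}t\{B(t)-h(T)\}.
\end{equation}
The equality follows from $[a]^+=\max_{t\in[0,1]}ta$, the minimax theorem and Lemma~\ref{lem:var}. For $c\ne0,-\infty$, put
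\begin{equation}\label{eq:Phi}
\Phi(T):=\Lambda(T)-\frac{d(T)}c=\max_{t\in[0,1]}\Big\{tB(t)-\frac{d(T)+ct\,h(T)}c\Big\}.
\end{equation}

\begin{lem}[Packing a Type Class]\label{lem:pack}
Any subset of a type class $T$ can be mapped into $\cY^n$, in a way that does not depend on $\alpha$, so that the mass $\mu_T(y)$ it sends to $y$ satisfies
\[
r_T(y):=\frac{\mu_T(y)}{q(y)}\le\lambda_T:=e^{n(\Lambda(T)-d(T))+o(n)}\qquad\text{for all }y,
\]
where the $o(n)$ term is uniform in $T$.
\end{lem}

\begin{IEEEproof}
Choose an $n$-type $S$ that attains the minimum in \eqref{eq:Lambda} up to $o(1)$, and spread the subset over $S$. By \eqref{eq:spread},
\[
r_T\le\frac{p(T)}{q(S)}\Big(1+\frac{|S|}{|T|}\Big).
\]
Now apply \eqref{eq:types}.
\end{IEEEproof}

\section{Proof of the Converse Parts}\label{app:converse}

\begin{lem}[H\"older Bound]\label{lem:holder}
Let $\nu,\pi$ be positive distributions on a finite set. If $\alpha\in(0,1)\cup(1,\infty)$ and $(1-t)(1-ct)>0$, then
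\begin{equation}\label{eq:holder}
D_\alpha(\nu\|\pi)\ge t\Big\{H_{\frac1{1-t}}(\pi)-H_{\frac1{1-ct}}(\nu)\Big\}.
\end{equation}
\end{lem}

\begin{IEEEproof}
For a positive vector $a$ and $\xi\ne0$, put $N_\xi(a):=(\sum_za(z)^{1/\xi})^\xi$. For $\xi>0$ we have
\[
N_{\xi+\zeta}(ab)\le N_\xi(a)N_\zeta(b)\quad\text{if }\zeta(\xi+\zeta)>0,
\]
and the reverse inequality if $\zeta(\xi+\zeta)<0$. Indeed, for $\zeta>0$ this is H\"older's inequality. For $-\xi<\zeta<0$, apply that inequality to the product $a=(ab)\cdot b^{-1}$, and for $\zeta<-\xi$, apply it to $b^{-1}=a\cdot(ab)^{-1}$. In both cases use $N_{-\zeta}(b^{-1})=1/N_\zeta(b)$.

Take $a=\nu\pi^{-c}$, $b=\pi^c$, $\xi=1-c=1/\alpha$ and $\zeta=c(1-t)$. Then $\xi+\zeta=1-ct$, so $\zeta(\xi+\zeta)$ has the sign of $c$. Moreover,
\[
\log N_{\xi+\zeta}(ab)=-ctH_{\frac1{1-ct}}(\nu),\qquad
\log N_\xi(a)=cD_\alpha(\nu\|\pi),\qquad
\log N_\zeta(b)=-ctH_{\frac1{1-t}}(\pi).
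\]
Taking logarithms and dividing by $c$ gives \eqref{eq:holder}.
\end{IEEEproof}

For $t\in(0,1)$ both orders in \eqref{eq:holder} are positive, so by continuity $\nu$ may have zeros. With $\nu,\pi,t$ fixed, we may also let $\alpha$ tend to $0$, $1$ or $\infty$.

Now fix a code, and let $X^k\sim p$. The number $e^{-H_\beta(\mu)}$ is the power mean of order $\beta-1$ of $\mu(f(X^k))$, and $e^{-H_\beta(p)}$ is the same mean of $p(X^k)$. Since $\mu(f(x))\ge p(x)$ and $k\le n/R$,
\begin{equation}\label{eq:mono}
H_\beta(\mu)\le kH_\beta(P)\le\tfrac nRH_\beta(P)\qquad\text{for all real }\beta.
\end{equation}
Combining \eqref{eq:holder} and \eqref{eq:mono} gives three bounds.
\begin{enumerate}
\item For all $\alpha$, the choice $(\nu,\pi)=(\mu,q)$, $t\in(0,1)$, shows that the forward divergence is at least $nE_1$.
\item For $\alpha\ge1$, the choice $(\nu,\pi)=(q,\mu)$, $t<0$, shows that the reverse divergence is at least $nE_2$.
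\item For $\alpha>1$, the choice $(\nu,\pi)=(\mu,q)$, $t>1/c$, shows that the max divergence is at least $nE_3$.
\end{enumerate}
In items 2 and 3 we may assume that $\mu$ is positive, since otherwise the reverse divergence is infinite. If $R>R_0$, then $|\cY|^n>|\cX|^k$, so it is infinite for every code and every $\alpha\ge1$. Together with \eqref{eq:skew}, this proves all the lower bounds in Theorem~\ref{thm:exp}.

The converse part of Theorem~\ref{thm:rate} follows because $R>R_i$ implies $E_i>0$. For $\alpha\le1$ we use $R_1(0)=H_0(P)/H(Q)$ and $R_1(\alpha)=R_2(1)=\Rs$ for $0<\alpha\le1$. These values follow from the monotonicity of $H_\beta$ on letting $t\to0$.

\section{Proof of the Achievability Parts for $\alpha\in(1,\infty]$}\label{app:large}

For these orders, case (a) of the next proposition gives the upper bounds in Theorem~\ref{thm:exp}, and case (b) gives the direct part of Theorem~\ref{thm:rate}.

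\begin{prop}\label{prop}
Let $\alpha\in(1,\infty]$. Let $J$ be $\{1\}$, $\{2\}$ or $\{1,2,3\}$ according as $\mathsf D$ is the forward, reverse or max divergence. Suppose that either
\begin{enumerate}
\item[(a)] $E>E_i$ for all $i\in J$, and $R<R_0$ if $2\in J$; or
\item[(b)] $E=0$ and $R<R_i$ for all $i\in J$.
\end{enumerate}
Then there are codes with $\mathsf D\le nE+\eps_n$.
\end{prop}

\begin{IEEEproof}
In both cases, for $i\in J$ and all $t$ in the domain of $\Delta_i$,
\begin{equation}\label{eq:strict}
t\Delta_i(t)<E.
\end{equation}
The inequality remains strict in the limit $t\uparrow1$ for $i=1$ and in the limit $t\downarrow1/c$ for $i=3$. In both cases $R<R_0$ if $2\in J$, since letting $t\to\infty$ shows that $R_2\le R_0$.

In case (a) we have $E>0$, and we put $\delta:=0$. In case (b), letting $t\to0$ gives $h(P)>h(Q)$. By continuity we can then fix $\delta>0$ so small that
\begin{equation}\label{eq:gap}
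\inf_{T:d(T)<\delta}\{d(T)+h(T)\}>\sup_{S:d(S)<\delta}\{d(S)+h(S)\}.
\end{equation}
Call a distribution \emph{typical} if $d<\delta$ and \emph{atypical} otherwise. The atypical distributions form compact sets, on which $d+E>0$. Let $\cA\subseteq\cX^k$ and $\cB\subseteq\cY^n$ be the sets of sequences of typical type. Both are empty in case (a).

We measure functions on $\cY^n$ by $\|g\|_s:=(\sum_yq(y)g(y)^s)^{1/s}$, with $\|g\|_\infty:=\max g$. For $r:=\mu/q$,
\begin{equation}\label{eq:norms}
e^{cD_\alpha(\mu\|q)}=\|r\|_\alpha,\qquad e^{D_\alpha(q\|\mu)}=\|1/r\|_{\alpha-1}.
\end{equation}

\emph{Step 1: Fill the atypical outputs (only if $2\in J$).} For an atypical $S$, consider the concave functions of $T$
\[
g_1:=h(T)-h(S),\qquad g_2:=E+\frac{d(S)}c-d(T),\qquad g_3:=cE-c\,d(S)+d(T)+h(T)-h(S),
\]
where $g_3$ is used only if $3\in J$. We claim that they are positive at a common point $T$. By the theorem of the alternative, it suffices to show that each convex combination is positive somewhere. Since $0<c\le1$, we have $g_2+g_3\ge g_1$. Thus equal weights on $g_2$ and $g_3$ can be traded for the same weight on $g_1$ without increasing the combination. Up to a positive factor, only the following three kinds of combination remain. By $R<R_0$, Lemma~\ref{lem:var} and \eqref{eq:strict},
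\begin{align*}
\max_Tg_1&\ge H_0(P)/R-H_0(Q)>0,\\
\max_T\{g_2+tg_1\}&=E+tA(-t)+\frac{d(S)-ct\,h(S)}c\ge E-t\Delta_2(t)>0,&&t>0,\\
\max_T\{g_3+(ct-1)g_1\}&=cE+ctA(ct)-c\{d(S)+th(S)\}\ge c\{E-t\Delta_3(t)\}>0,&&t\ge1/c.
\end{align*}
For $t=0$ the second maximum equals $E+d(S)/c>0$. This proves the claim.

The function $S\mapsto\max_T\min_jg_j$ is therefore positive and continuous on the compact set of atypical $S$. By uniform continuity there is $\eta>0$ such that, for large $k$, every atypical $S$ has a $k$-type $T=T(S)$ with all $g_j\ge2\eta$. Fill each $y$ of atypical type $S$ from its own quota of
\[
M_S:=\big\lfloor e^{-n\eta}|T|/|S|\big\rfloor
\]
sequences of type $T=T(S)$. The quotas take up at most a fraction $(n+1)^{|\cY|}e^{-n\eta}=\eps_n$ of any input class, so they can be chosen disjoint. Since $g_1\ge2\eta$, the number inside the floor exceeds $1$ for large $k$, so $M_S$ is at least half of it.

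By \eqref{eq:fill}, this step contributes to $r$ a function that vanishes on $\cB$ and elsewhere lies between $\min\{1,1/w\}$ and $1+u$. Here $u=w=0$ on $\cB$, and on an atypical class $S$,
\[
u:=\frac{p(T)\,|S|}{q(S)\,|T|},\qquad w:=\frac{2e^{n\eta}q(S)}{p(T)}.
\]
Restricting to the class $S$ and using \eqref{eq:types}, we get
\[
\|u1_S\|_\alpha=\frac{p(T)\,|S|}{q(S)^c\,|T|}=e^{n(cE-g_3)+o(n)},\qquad
\|w1_S\|_{\alpha-1}=\frac{2e^{n\eta}q(S)^{1/c}}{p(T)}=e^{n(E+\eta-g_2)+o(n)}.
\]
There are polynomially many classes, so
\begin{equation}\label{eq:uw}
\|w\|_{\alpha-1}\le\eps_ne^{nE},\qquad\text{and}\qquad\|u\|_\alpha\le\eps_ne^{ncE}\ \text{ if }3\in J.
\end{equation}
If this step is omitted, put $u:=0$.

\emph{Step 2: Spread the typical inputs (only in case (b)).} Spread the unused sequences of $\cA$ over $\cB$. By \eqref{eq:types} and Step 1, both their total probability and $q(\cB)$ are at least $1-\eps_n$. By \eqref{eq:gap}, $p(x)/q(y)\le\eps_n$ uniformly over $x\in\cA$ and $y\in\cB$. So by \eqref{eq:spread}, this step contributes to $r$ a function that is within $\eps_n$ of $1$ on $\cB$ and vanishes elsewhere.

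\emph{Step 3: Pack the atypical inputs.} Map the unused part of each atypical class $T$ by Lemma~\ref{lem:pack}. Its contribution $r_T$ satisfies $r_T\le\lambda_T$ and $\|r_T\|_1\le p(T)$. Hence
\[
\|r_T\|_\alpha\le p(T)^{1/\alpha}\lambda_T^{\,c}=e^{nc\Phi(T)+o(n)}.
\]
Suppose that $1\in J$. In the maximum in \eqref{eq:Phi}, the term with $t=0$ is $-d(T)/c<E$. Each term with $t>0$ is at most $t\Delta_1(t)<E$, by Lemma~\ref{lem:var} and \eqref{eq:strict}. So the continuous function $\Phi$ is less than $E$ on the compact set of atypical $T$, and
\begin{equation}\label{eq:rT}
\sum_T\|r_T\|_\alpha\le\eps_ne^{ncE}.
\end{equation}

\emph{Conclusion.} Every input has now been mapped. The contributions of Steps 1 and 2 have disjoint supports, so pointwise
\[
r\le1+\eps_n+u+\sum_Tr_T,\qquad\text{and}\qquad\frac1r\le\max\{1+\eps_n,\,w\}\ \text{ if }2\in J.
\]
If $1\in J$, then either $u=0$ or $3\in J$, and the triangle inequality with \eqref{eq:uw} and \eqref{eq:rT} gives $\|r\|_\alpha\le(1+\eps_n)e^{ncE}$. If $2\in J$, then \eqref{eq:uw} gives $\|1/r\|_{\alpha-1}\le(1+\eps_n)e^{nE}$. For finite $\alpha$ this uses $\max\{a,b\}^{\alpha-1}\le a^{\alpha-1}+b^{\alpha-1}$. By \eqref{eq:norms}, the proof is complete.
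\end{IEEEproof}

\section{Proof of the Achievability Parts for $\alpha\in[0,1]$}\label{app:small}

\emph{Theorem~\ref{thm:exp} for $\alpha\in(0,1)$.} Map every type class by Lemma~\ref{lem:pack}. For each $k$-type $T$, we have $r\ge r_T$ and $r_T\le\lambda_T$, so
\[
\sum_yq(y)r(y)^\alpha\ge\sum_yq(y)r_T(y)^\alpha\ge\lambda_T^{\alpha-1}\sum_yq(y)r_T(y)=\lambda_T^{\alpha-1}p(T).
\]
Taking logarithms and dividing by $\alpha-1$ gives $D_\alpha(\mu\|q)\le n\Phi(T)+o(n)$. Here $c<0$. By Lemma~\ref{lem:var}, the expression maximized in \eqref{eq:Phi} is convex in $T$. It is concave in $t$, because $tB(t)$ is a minimum of affine functions. The minimax theorem and Lemma~\ref{lem:var} give
\[
\min_T\Phi(T)=\max_{t\in[0,1]}t\{B(t)-A(ct)\}=E_1(\alpha).
\]
Choosing types that approach a minimizer, we obtain $D_\alpha(\mu\|q)\le nE_1(\alpha)+o(n)$. The code does not depend on $\alpha$, so it satisfies this bound at order $1-\alpha$ as well. By \eqref{eq:skew}, this settles the reverse and max divergences.

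\emph{Both theorems for $\alpha=0$.} The reverse divergence is identically zero. For the forward divergence we use $D_0\le D_\alpha$ and let $\alpha\downarrow0$. For any $t_0\in(0,1)$, considering $t\le t_0$ and $t\ge t_0$ separately gives
\[
E_1(\alpha)-E_1(0)\le\max\{t_0A(-\infty),\ A(-\infty)-A(ct_0)\}.
\]
Letting $\alpha\downarrow0$ and then $t_0\downarrow0$ proves Theorem~\ref{thm:exp}. If $R<H_0(P)/H(Q)$, then for small $\delta>0$ and large $k$ the set $\cB$ of outputs whose type has $d(S)<\delta$ contains at most $|\cX|^k$ sequences. Any code onto $\cB$ has $D_0(\mu\|q)=-\log q(\cB)\le\eps_n$, which proves Theorem~\ref{thm:rate}.

\emph{Both theorems for $\alpha=1$.} We use $D_1\le D_\alpha$ and let $\alpha\downarrow1$, so that $c\downarrow0$. The function $\Delta_1$ converges uniformly to its value at $\alpha=1$, since the difference is at most $A(0)-A(c)$. If $R<R_0$, fix $t_0$ with $A(-t_0)>H_0(Q)$. Then:
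\begin{itemize}
\item on $(0,t_0]$, $\Delta_2$ converges uniformly, since the difference is at most $B(-ct_0)-B(0)$;
\item on $[t_0,\infty)$, $\Delta_2\le H_0(Q)-A(-t_0)<0$ for every $\alpha\ge1$;
\item $\Delta_3\le B(1/c)-H_0(P)/R$, which is negative for small $c$.
\end{itemize}
Hence $E_1(\alpha)\to E_1(1)$, and if $R<R_0$, then $E_2(\alpha)\to E_2(1)$ and eventually $E_3(\alpha)\le0$. Proposition~\ref{prop}(a) now gives Theorem~\ref{thm:exp}.

If $R<\Rs$, then at $\alpha=1$ both $\Delta_1$ and $\Delta_2$ are at most $B(0)-A(0)<0$. The same estimates show that, for $\alpha>1$ close to $1$, we have $R<R_1(\alpha)$, and also $R<\min\{R_2(\alpha),R_3(\alpha)\}$ if $R<R_0$. Proposition~\ref{prop}(b) gives Theorem~\ref{thm:rate}.

\emph{Theorem~\ref{thm:rate} for $\alpha\in(0,1)$.} If $R<\Rs$, we have just found codes with $D_1(\mu\|q)\le\eps_n$. This bounds $D_\alpha(\mu\|q)$ and $D_{1-\alpha}(\mu\|q)$, and hence, by \eqref{eq:skew}, all three divergences. The proofs of Theorems~\ref{thm:exp} and~\ref{thm:rate} are complete. \hfill\IEEEQED

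\section{Proof of Remark~\ref{rem:correction}}\label{app:counter}

Let $\alpha\in(0,1)$ and $\kappa:=\alpha/(1-\alpha)$. In our notation, the value stated in \cite[Theorem 3]{YT} is
\[
\max_{t'\in[0,1]}\ \sup_{t\in[0,1)}\ bt\{B(t)-A(-bt/a)\},\qquad a:=1+(\kappa-1)t',\quad b:=\kappa+(1-\kappa)t'.
\]
Put $\gamma:=a/(a+b)$. Then $\gamma$ runs from $1-\alpha$ to $\alpha$, the value of $c$ at order $\gamma$ is $-b/a$, and $b=(1-\gamma)/(1-\alpha)$. This gives \eqref{eq:printed}.

Now take $P=Q$ nonuniform and $R=1+\rho$ with $\rho>0$ small. Write $H:=H(Q)$, and let $V>0$ be the variance of $\log Q(Y)$ for $Y\sim Q$. Then $B(t)=H-Vt/2+O(t^2)$ and $A=B/(1+\rho)$. At a fixed order $\gamma\in(0,1)$ we have $\Delta_1(t)\le B(t)-H/(1+\rho)$. Since $B$ is nonincreasing, $\Delta_1(t)>0$ forces $t=O(\rho)$. For $t=O(\rho)$,
\[
\Delta_1(t)=\rho H-\frac{Vt}{2\gamma}+O(\rho^2),\qquad\text{and so}\qquad E_1(\gamma)=\gamma\,\frac{\rho^2H^2}{2V}+O(\rho^3).
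\]
Up to $O(\rho^3)$, the true limit in Theorem~\ref{thm:exp} is therefore $\alpha\cdot\frac{\rho^2H^2}{2V}$, whereas the term $\gamma=\frac12$ in \eqref{eq:printed} is $\frac1{4(1-\alpha)}\cdot\frac{\rho^2H^2}{2V}$. For $\alpha\ne\frac12$ we have $4\alpha(1-\alpha)<1$, so \eqref{eq:printed} exceeds the true limit for all small $\rho$. \hfill\IEEEQED

\end{document}
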